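\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1} {\itshape #2}\medskip}

\begin{document}

\title{Sharp rate of convergence to the universal time-evolution of a Rydberg lattice gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a periodic Rydberg lattice gas with perfect blockade approaches its thermodynamic limit when all atoms start in the ground state. We prove that the largest finite-size error in any fixed time window is $\exp[-(L/\lambda)\ln L+O(L)]$, where $L$ is the linear size and $\lambda$ is the integer part of the blockade radius. The upper and the lower bound hold in every dimension, for the Rydberg density and for every product of single-atom operators compatible with the blockade. They rest on a sign rule that turns each Taylor coefficient into a count without cancellations. On a ring with nearest neighbor blockade we also obtain an explicit bound for all complex times, which is exact on the exponential scale at short times. Finally, we find the precise decay rate of the universal coefficients in one dimension, and we show that in higher dimensions the universal density has singularities at finite imaginary times.
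\end{abstract}

\maketitle

\section{Introduction}

Arrays of laser-driven Rydberg atoms are among the best controlled interacting quantum systems \cite{Bernien}. When the interaction forbids the simultaneous excitation of nearby atoms, they are described by the perfect blockade Hamiltonian, often called the PXP model \cite{Lesanovsky,Turner}. No exact solution of its dynamics is known, and many predictions come from small lattices. It therefore matters how much a small lattice differs from an infinite one.

That a thermodynamic limit exists follows from Lieb-Robinson bounds \cite{LR,NOS}. Olmos, Gonz\'alez-F\'erez, Lesanovsky and Vel\'azquez \cite{OGLV} studied this limit, which they called universal, for the initial state without excitations. For a ring of $L$ sites with nearest neighbor blockade they showed that the first $L-1$ coefficients of the Rydberg density, as a series in $t^2$, do not depend on $L$. They bounded the error by a quantity of size $[(6+o(1))|t|/\ln L]^{2L}$, which they described as convergence that is at least logarithmic. They left open whether the universal series converges in higher dimensions.

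The best later estimate we know of is due to Wang, Foss-Feig and Hazzard \cite{WFH}, who built on Ref.~\cite{CL}. For local Hamiltonians, product initial states and periodic boundaries they bound the error at real times by $C(2vt/L)^{\mathcal L}$. Here $\mathcal L$ is, up to a constant shift, the length of the shortest chain of noncommuting terms that winds around the system. For the ring above this gives $\exp[-L\ln L+O(L)]$. They also test their bounds against the lowest order in $t$ at fixed $L$. This does not decide whether the dependence on $L$ at fixed time is optimal, because higher orders could cancel the lowest one. We are not aware of a matching lower bound for an interacting nonintegrable model.

In this work we prove such a lower bound, and so determine the rate of convergence. Let $\nu$ be the number of steps between blockading sites that is needed to wind around the lattice. We show that \emph{in every dimension and in every fixed time window, the largest error lies between $c^\nu/\nu!$ and $C^\nu/\nu!$}. For the density up to a time $T\le1$ we also fix the dependence on $T$: the error is of order $T^{2\nu}/\nu!$, up to factors exponential in $\nu$ alone. The bound of Ref.~\cite{WFH} has the power $T^{\nu+O(1)}$.

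Our main tool is a sign rule for vacuum expectation values of nested commutators. Positive commutator expansions were used by Bouch \cite{Bouch}, Cao \cite{Cao} and Sirker \cite{Sirker} to bound operator norms and infinite temperature moments from below in other spin models. Such bounds do not control the expectation value in a given pure state, which is what we need. The sign rule also settles the behavior of the universal series. In one dimension, where it is known to define an entire function \cite{Araki,OGLV}, we find the exact constant in the decay of its coefficients. In higher dimensions we show that its radius of convergence is finite.

Section~\ref{S:sys} introduces the model. In Section~\ref{S:gen} we state the sign rule and derive the rate of convergence. Sections~\ref{S:ring} and~\ref{S:line} give more precise results for the ring and the open chain, and Section~\ref{S:dim} treats the universal series in higher dimensions. We conclude in Section~\ref{S:con}. Appendices~\ref{A:sign} to~\ref{A:coef} contain the longer proofs.

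\section{The system and its Hamiltonian}\label{S:sys}

Two sites $k,l\in\Z^d$ are called \emph{neighbors} if $0<|k-l|\le\lambda_b$, where $\lambda_b\ge1$ is the blockade radius in units of the lattice spacing. Each site has $q$ neighbors. The coordinates of neighbors differ by at most $\lambda=\lfloor\lambda_b\rfloor$. The periodic lattice is $\mathbb T_L=\Z^d/L\Z^d$ with $L>2\lambda$. The projection $\pi:\Z^d\to\mathbb T_L$ maps the neighbors of $k$ one to one onto the neighbors of $\pi(k)$. We put
\begin{equation*}
\nu=\lceil L/\lambda\rceil\ge3 .
\end{equation*}

Let $r_k^\dag$ excite the atom at site $k$, and let $n_k=r_k^\dag r_k$ and $m_k=1-n_k$. With the Rabi frequency set to one, the Hamiltonian is
\begin{equation}
H=\sum_{k\in\mathbb T_L}H_k,\qquad H_k=(r_k+r_k^\dag)\prod_{l\ \text{neighbor of}\ k}m_l .
\end{equation}
We have $\|H_k\|=1$, and $H_k$ commutes with $H_l$ unless $k$ and $l$ are neighbors. Basis states are labeled by their sets of excited sites. Such a set is \emph{admissible} if it contains no two neighbors. The initial state $|\mathbf 0\rangle$ is the empty set, and its evolution stays in the span of the admissible sets.

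As in Ref.~\cite{OGLV}, a \emph{word} is a product of letters $r_k,r_k^\dag,n_k,m_k$ on the sites of a finite nonempty set $X\subset\Z^d$. It can be written as $A=|\alpha\rangle\langle\beta|_X$ with $\alpha,\beta\subset X$. Every local operator is a linear combination of words. We always assume that $\alpha$ and $\beta$ are admissible, since otherwise the expectation value vanishes. We also assume that $X$ contains all neighbors of $\alpha\cup\beta$. This can be arranged by appending letters $m_l$, which changes no matrix element between admissible states. Let $w$ be the largest coordinate difference within $X$. We take $L>2\lambda+w$ and identify $X$ with $\pi(X)$.

We study the entire functions
\begin{equation*}
\rho_A^{(L)}(t)=\langle\mathbf 0|e^{itH}Ae^{-itH}|\mathbf 0\rangle=\sum_{p\ge0}\frac{(it)^p}{p!}\langle\ad_H^p(A)\rangle ,
\end{equation*}
where $\ad_H=[H,\cdot\,]$. The Rydberg density is $\rho^{(L)}=1-\rho_{m_0}^{(L)}$. It corresponds to $X=\{0\}$, $\alpha=\beta=\emptyset$ and $w=0$.

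\section{Time-evolution of observables: general results}\label{S:gen}

\subsection{Histories and the sign rule}

A sequence of sites $k_1,\dots,k_p$ is \emph{connected} if each $k_a$ belongs to $X$, equals an earlier site, or is a neighbor of an earlier site. Now consider two configurations, of colors 1 and 2, which are initially $\alpha$ and $\beta$. A \emph{move} $(k,\sigma)$ flips site $k$ in the configuration of color $\sigma$. It is allowed if no neighbor of $k$ is excited in that configuration. A \emph{history} is a sequence of allowed moves whose sites form a connected sequence, and which leaves both configurations empty. We denote the number of histories with $p$ moves by $N_p^{(L)}$ on $\mathbb T_L$ and by $N_p$ on $\Z^d$.

The results of this Section follow from three facts. The first two are proven in Appendix~\ref{A:sign} and the third in Appendix~\ref{A:strip}.

\stmt{(P1)}{For every word, $\langle\ad_H^p(A)\rangle=(-1)^{|\beta|}N_p^{(L)}$.}

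To compare the two lattices we use the following construction. In a connected sequence, the \emph{parent} of a visited site outside $X$ is its neighbor that is visited earliest. A connected sequence on $\mathbb T_L$ is \emph{lifted} to $\Z^d$ as follows. Sites of $X$ are lifted to themselves. Any other visited site is lifted to its unique preimage that is a neighbor of the lift of its parent. A sequence on $\Z^d$ is \emph{narrow} if all coordinate differences among its sites and those of $X$ are smaller than $L-\lambda$.

\stmt{(P2)}{Lifting maps the histories on $\mathbb T_L$ injectively to histories on $\Z^d$. Every narrow history on $\Z^d$ is a lift. Hence $N_p-N_p^{(L)}$ is the number of histories on $\Z^d$ that are not lifts, and it is nonnegative.}

\stmt{(P3)}{Let $\tau_0=1/[4(q+1)]$ and $v=2^{2d+3}(|X|+q)$. In the strip $|\mathrm{Im}\,t|\le\tau_0$ the functions $\rho_A^{(L)}$ converge locally uniformly to a function $\rho_A$, and
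\begin{equation}\label{E:strip}
|\rho_A(t)-\rho_A^{(L)}(t)|\le2^{|X|+1}\sum_{N\ge(L-w)/\lambda}\frac{(vU)^N}{N!},\qquad U=|\mathrm{Re}\,t|+|\mathrm{Im}\,t| .
\end{equation}}

For real $t$, (P3) is in essence the bound of Ref.~\cite{WFH}. We prove it because the lower bound requires it away from the real axis.

For fixed $p$, all histories are narrow once $L$ is large. Thus (P1) and (P2) identify the Taylor coefficients of $\rho_A$. For the density they give
\begin{equation}\label{E:cj}
\rho(t)=\sum_{j\ge1}c_jt^{2j},\qquad c_j=(-1)^{j-1}\frac{N_{2j}}{(2j)!}.
\end{equation}
The signs alternate, as they do in the Mayer series of a classical repulsive gas \cite{Groeneveld}. As an example, $N_2=2$. With four moves there are $8$ histories on the origin alone, and $8$ more for each neighbor. Hence $c_1=1$ and $c_2=-(q+1)/3$. For $q=2,4,6$ this gives the values $-1,-5/3,-7/3$ tabulated in Ref.~\cite{OGLV}.

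For $0<\tau<\tau_0$ the same facts give
\begin{equation}\label{E:imag}
|\rho_A(-i\tau)-\rho_A^{(L)}(-i\tau)|=\sum_p\big(N_p-N_p^{(L)}\big)\frac{\tau^p}{p!}.
\end{equation}
No term is negative, so any family of histories that are not lifts yields a lower bound.

We will use the following family. Take $m$ sites along a line such that consecutive ones, and no others, are neighbors. Color them alternately, and flip each of them twice in its own color. Starting from empty configurations, these moves are allowed in any order. If the order of the $m$ first flips is prescribed, the number of orders of all $2m$ moves is the number of pairings of $2m$ positions,
\begin{equation}\label{E:run}
(2m-1)!!=\frac{(2m)!}{2^m\,m!}.
\end{equation}
We call such a sequence an \emph{alternating run}.

\subsection{Convergence rate to the universal behavior}

To pass from imaginary to real times we use the two-constants theorem \cite{Ransford} in the following form. Let $\Omega$ be an open disc or rectangle, let $I\subset\Omega$ be a closed segment of positive length, and let $t_0\in\Omega\setminus I$. If $f$ is analytic in $\Omega$ and $|f|\le M$ there, then
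\begin{equation}\label{E:two}
\max_I|f|\ge|f(t_0)|^{1/\theta}M^{1-1/\theta}.
\end{equation}
Here $\theta\in(0,1)$ is the harmonic measure of $I$ in $\Omega\setminus I$, seen from $t_0$. It does not depend on $f$, and it is unchanged when $\Omega$, $I$ and $t_0$ are dilated together.

Our main result is the following.

\stmt{(R1)}{Fix $d\ge1$, $\lambda_b\ge1$, a word $A$ and times $0\le T_1<T_2$. There are constants $0<c<C$ such that, for all $L>2\lambda+w$,
\begin{equation}\label{E:main}
\frac{c^\nu}{\nu!}\le\max_{T_1\le t\le T_2}|\rho_A(t)-\rho_A^{(L)}(t)|\le\frac{C^\nu}{\nu!}.
\end{equation}
In particular, the logarithm of this maximum is $-(L/\lambda)\ln L+O(L)$.}

\begin{proof}
Let $f=\nu!\,(\rho_A-\rho_A^{(L)})$, and let $\Omega$ be the rectangle $-1<\mathrm{Re}\,t<T_2+1$, $|\mathrm{Im}\,t|<\tau_0$. The sum in Eq.~\eqref{E:strip} starts at an index $N_0$ with $\nu-w\le N_0\le\nu$. It is at most $e^{vU}(vU)^{N_0}/N_0!$, and $\nu!/N_0!\le\nu^w$. Hence $|f|\le C^\nu$ in $\Omega$, which includes the upper bound.

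For the lower bound, pick $x_0\in X$ and let $e_1$ be the first unit vector. Put $x_a=x_0+a\lambda e_1$ for $a<\nu$, and $x_\nu=x_0+Le_1$. Consecutive sites are neighbors, and all other distances are at least $\lambda+1>\lambda_b$. Consider the histories that first remove the excitations of $\alpha$ and $\beta$ in a fixed order, and then perform an alternating run on $x_0,\dots,x_\nu$ with first flips in this order. None of them is a lift, because a lift never visits two sites with the same projection. Their length is $p=|\alpha|+|\beta|+2\nu+2$. By Eq.~\eqref{E:run},
\begin{equation*}
\frac{N_p-N_p^{(L)}}{p!}\ge\frac{p^{-|\alpha|-|\beta|}}{2^{\nu+1}(\nu+1)!}.
\end{equation*}
Equation~\eqref{E:imag} now gives $|f(-i\tau_0/2)|\ge b^\nu$ for some $b>0$ independent of $L$. Applying Eq.~\eqref{E:two} with $I=[T_1,T_2]$ yields $\max_I|f|\ge(b^{1/\theta}C^{1-1/\theta})^\nu$.
\end{proof}

For the density we can also follow the dependence on time. Define
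\begin{equation*}
\epsilon_L(T)=\max_{0\le t\le T}|\rho(t)-\rho^{(L)}(t)| .
\end{equation*}

\stmt{(R2)}{The Taylor series of $\rho-\rho^{(L)}$ starts exactly at order $t^{2\nu}$. There are constants $0<c<C$, depending only on $d$ and $\lambda_b$, such that for all $T>0$ and $L>2\lambda$,
\begin{equation}\label{E:unif}
\frac{\big(c\min\{T,1\}^2\big)^\nu}{\nu!}\le\epsilon_L(T)\le\frac{\big(C\,T\min\{T,1\}\big)^\nu}{\nu!}.
\end{equation}}

\begin{proof}
Write $\rho-\rho^{(L)}=\sum_j(-1)^{j-1}\delta_jt^{2j}$, where $\delta_j=(N_{2j}-N_{2j}^{(L)})/(2j)!\ge0$. A history flips each visited site at least twice. With $2j<2\nu$ moves its coordinate differences are therefore at most $\lambda(\nu-2)<L-\lambda$, and it is narrow. Thus $\delta_j=0$ for $j<\nu$, as found for $d=1$ in Ref.~\cite{OGLV}.

Next take the alternating runs on $0,\lambda e_1,\dots,(\nu-1)\lambda e_1$, with first flips in this order and either of the two colorings. On $\mathbb T_L$ the last site is a neighbor of the origin, which is thus its parent. On $\Z^d$ it is not a neighbor of the origin. Hence these runs are not lifts, and
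\begin{equation*}
\delta_\nu\ge2^{1-\nu}/\nu! .
\end{equation*}

By (P3), $|\rho-\rho^{(L)}|\le K^\nu/\nu!$ for $|t|\le\tau_0$, with $K$ independent of $L$. The Schwarz lemma improves this to $(K|t|^2/\tau_0^2)^\nu/\nu!$. For $T\le\tau_0/2$ this is the upper bound. For the lower bound, apply Eq.~\eqref{E:two} to $f=\nu!\,T^{-2\nu}(\rho-\rho^{(L)})$ in the disc $|t|<2T$, with $I=[0,T]$ and $t_0=-iT$. We have $|f|\le(4K/\tau_0^2)^\nu$ and $|f(t_0)|\ge2^{1-\nu}$, and $\theta$ does not depend on $T$.

For $T>\tau_0/2$ the lower bound follows because $\epsilon_L$ is nondecreasing. If $vT\le\nu$, then (P3) gives $\epsilon_L(T)\le4(evT)^\nu/\nu!$. If $vT>\nu$, then $\epsilon_L(T)\le1\le(vT)^\nu/\nu!$. Both have the required form after enlarging $C$.
\end{proof}

The two factors in $T^{2\nu}/\nu!$ have a simple origin. For the gas to notice that it is periodic, $\nu$ atoms around the lattice must each be excited and de-excited, which gives $T^{2\nu}$. The excitations must spread in order, which gives $1/\nu!$. The de-excitations may occur in any order and cost no second factorial.

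\section{The one-dimensional ring lattice}\label{S:ring}

\subsection{An explicit error bound}

Let $d=\lambda_b=1$, so that $\nu=L$. A history for the density visits an interval of sites. Let $W_N(t)$ be the part of the series~\eqref{E:cj} that comes from histories visiting exactly $N$ sites, so that $\rho=\sum_NW_N$. Appendix~\ref{A:ring} shows that the sum of the absolute values of the terms of $W_N(t)$ is at most
\begin{equation}\label{E:WN}
\frac{(N+1)^2}{4}\,\frac{x^N}{N!},\qquad x=\sinh^2|t| .
\end{equation}

\stmt{(R3)}{For $L\ge3$ and every complex $t$,
\begin{equation}\label{E:ringbound}
|\rho(t)-\rho^{(L)}(t)|\le\frac{(L+1)^2}{4}\,e^x\,\frac{x^L}{L!}.
\end{equation}
Moreover, the upper and lower limits of $[L!\,\epsilon_L(T)]^{1/L}/T^2$ as $L\to\infty$ both tend to $1$ as $T\to0$.}

\begin{proof}
Histories with fewer than $L$ sites are narrow. By (P2), the error is at most the sum of the bounds~\eqref{E:WN} over $N=L+k$ with $k\ge0$. We have
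\begin{equation*}
\Big(\frac{L+k+1}{L+1}\Big)^2\le\Big(\frac{k+3}{3}\Big)^2\le\binom{k+2}{2}\le\binom{L+k}{k},
\end{equation*}
and Eq.~\eqref{E:ringbound} follows. It shows that the upper limit is at most $\sinh^2T/T^2$.

For the lower limit, consider alternating runs on $L$ consecutive sites that start at the origin and add each new site at one of the two ends. There are $2^{L-2}$ ways to choose the ends so that the last two sites are added at the same end. On the ring, the parent of the last site is then the site at the opposite end, so these runs are not lifts. Counting both colorings, Eq.~\eqref{E:run} gives $\delta_L\ge1/(2\,L!)$.

Thus $f=L!\,(\rho-\rho^{(L)})/t^{2L}$ satisfies $|f(0)|\ge1/2$. By Eq.~\eqref{E:ringbound}, in the disc $|t|<2T$ it obeys $|f|\le e^{o(L)}[\sinh(2T)/2T]^{2L}$. Apply Eq.~\eqref{E:two} with $t_0=0$ and $I=[\eta T,T]$, where $0<\eta<1$. The lower limit is then at least $\eta^2[\sinh(2T)/2T]^{2-2/\theta}$, with $\theta$ depending only on $\eta$. Let $T\to0$ and then $\eta\to1$.
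\end{proof}

For $L=18$ and $t=1$, the right-hand side of Eq.~\eqref{E:ringbound} is below $2\times10^{-11}$. The error bound of Ref.~\cite{OGLV} exceeds one for these parameters.

\subsection{The universal coefficients}

Now let $d=1$ with any blockade radius. Let $E_\ell$ be the largest eigenvalue of the Hamiltonian of an open chain of $\ell$ sites, restricted to admissible states. Let $e_\lambda=\lim_{\ell\to\infty}E_\ell/\ell$. The spectrum is symmetric about zero \cite{OGLV}, so $-e_\lambda$ is the ground state energy per site. In Appendix~\ref{A:coef} we prove:

\stmt{(R4)}{In one dimension,
\begin{equation}\label{E:coef}
\lim_{j\to\infty}|c_j|^{1/(2j)}\ln j=2\lambda e_\lambda,\qquad\frac{\sqrt{\lambda+1}}{2\lambda+1}\le e_\lambda\le\frac1{\sqrt{\lambda+1}} .
\end{equation}}

The estimates of Ref.~\cite{OGLV} bound the upper limit by $6\lambda$. The logarithm found there is thus a true feature of the coefficients, although the constant grows only as $\sqrt\lambda$. It does not govern the finite-size error, because the coefficients of the finite and infinite lattices share all the narrow histories.

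\section{Linear lattice: boundary effects}\label{S:line}

Consider an open chain of $L$ sites with $\lambda_b=1$, and let $\rho_{\rm open}^{(L)}$ be its density averaged over the sites. The proof of (P1) applies to this lattice as well. The histories for a given site are those on $\Z$ whose visited interval fits into the chain. An interval of $N$ sites fits for $\max\{L-N+1,0\}$ choices of the starting site. Therefore
\begin{equation}\label{E:open}
\rho_{\rm open}^{(L)}(t)=\rho(t)-\frac{s(t)}{L}+\sum_{N\ge L+2}\frac{N-L-1}{L}\,W_N(t),\qquad s(t)=\sum_N(N-1)W_N(t).
\end{equation}
By the bound~\eqref{E:WN}, $s$ is entire and the last sum is $O(C^L/L!)$ on bounded sets. Since $s(t)=-\tfrac23t^4+O(t^6)$, its zeros are isolated. At all other times the error of the open chain is exactly of order $1/L$. Equation~\eqref{E:open} resums the $1/L$ corrections to individual coefficients found in Ref.~\cite{OGLV}, and shows that no higher power of $1/L$ appears.

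\section{Multidimensional lattices}\label{S:dim}

The rates (R1) and (R2) are the same in every dimension. The universal function, however, changes character.

\stmt{(R5)}{For $d\ge2$ and every $\lambda_b\ge1$, the series~\eqref{E:cj} has a finite radius of convergence $R\ge\tau_0$, and $\rho$ is singular at $t=\pm iR$. For every $\tau>R$, $\rho^{(L)}(i\tau)\to-\infty$ as $L\to\infty$.}

We use a combinatorial theorem of Bouch (Theorem 6.1 of Ref.~\cite{Bouch}; see also Ref.~\cite{Tasaki}). It states that there is a constant $C_B$ with the following property. For arbitrarily large $m$, the square lattice contains a rooted tree with $m$ edges that can be grown from its root, one edge at a time and staying connected, in at least $m!/C_B^m$ orders.

\begin{proof}
Let $a$ be a longest integer vector in the plane of the first two coordinates with $|a|\le\lambda_b$, and let $a^\perp$ be its rotation by a right angle. Two points of the square lattice $\Z a+\Z a^\perp$ are neighbors exactly when their distance is $|a|$. Indeed, any larger distance between them exceeds $\lambda_b$, by the choice of $a$. Color this lattice as a checkerboard. Sites of equal color are then never neighbors.

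Place a Bouch tree on this lattice with its root at the origin. Excite its $m+1$ sites, each in its own color, following any growth order. Then de-excite them in any order. All these sequences are distinct histories, so
\begin{equation*}
|c_{m+1}|\ge\frac{m!\,(m+1)!}{C_B^m\,(2m+2)!}\ge\frac1{(m+1)\,4^{m+1}C_B^m}.
\end{equation*}
Hence $R<\infty$, while (P3) gives $R\ge\tau_0$. The series $-\rho(i\tau)=\sum_j|c_j|\tau^{2j}$ has positive coefficients, so Pringsheim's theorem places singularities at $\tau=\pm R$. Finally, (P1) and (R2) give $-\rho^{(L)}(i\tau)\ge\sum_{j<\nu}|c_j|\tau^{2j}$, which diverges with $L$ when $\tau>R$.
\end{proof}

This answers the question left open in Ref.~\cite{OGLV}: no improvement of the coefficient bounds can make the universal series converge for all times when $d\ge2$. The coefficients nevertheless determine $\rho$ at every real time, by the analytic continuation method of Wild and Alhambra \cite{WA}. Here one may use the variable $\zeta=\tanh(\pi t/4\tau_0)$, which maps the strip of (P3) onto the unit disc. The series~\eqref{E:cj}, re-expanded in powers of $\zeta$, converges for all real $t$.

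\section{Conclusions}\label{S:con}

We have shown that a periodic Rydberg lattice gas approaches its universal evolution at the rate $\exp[-(L/\lambda)\ln L+O(L)]$. This holds in any dimension, for any blockade radius, for any word and in any time window. The factorial decay obtained from Lieb-Robinson arguments is therefore optimal for this system. The sign rule behind the lower bound also gives the exact decay rate of the universal coefficients in one dimension, and singularities at finite imaginary times in all higher dimensions.

Some questions remain. Our lower bounds concern the maximum over a window, and do not exclude a smaller error at particular instants. For $T>1$ the two sides of Eq.~\eqref{E:unif} agree in their dependence on $L$ but not on $T$. The upper bound in (R1) extends to all local operators by linearity. The lower bound does not, since words can cancel, as they do in the energy density. Finally, our proof of the sign rule uses resonant driving, a perfect blockade and the empty initial state, and we do not know how far these assumptions can be relaxed.

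\appendix

\section{The sign rule and the lifting of histories}\label{A:sign}

\subsection{Proof of (P1)}

Write $\ad_k=[H_k,\cdot\,]$. Then $\ad_H^p(A)$ is the sum of $\ad_{k_p}\cdots\ad_{k_1}(A)$ over all sequences of sites. If $k\notin X$, every neighbor of $k$ in $X$ carries the letter $m$, so $H_k$ commutes with $A$. If in addition $k$ is neither an earlier site nor a neighbor of one, $H_k$ commutes with all earlier factors too. Hence only connected sequences contribute.

Split each commutator into multiplication by $H_k$ from the left (color 1) and by $-H_k$ from the right (color 2). Let $P_\sigma$ be the product of the $H_k$ of color $\sigma$, with earlier factors to the right. Let $p_2$ be the number of factors of color 2. Since $A$ acts as the identity outside $X$, a colored connected sequence contributes
\begin{equation*}
(-1)^{p_2}\langle\mathbf 0|P_1AP_2^\dag|\mathbf 0\rangle=(-1)^{p_2}\sum_{\gamma}\langle\mathbf 0|P_1|\alpha\cup\gamma\rangle\,\langle\mathbf 0|P_2|\beta\cup\gamma\rangle ,
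\end{equation*}
where $\gamma$ runs over the sets of sites disjoint from $X$.

We claim that only $\gamma=\emptyset$ contributes. Suppose that $l\in\gamma$. If $l$ is never visited, it stays excited and both matrix elements vanish. If it is visited, connectedness provides a neighbor $k$ that is visited before the first visit to $l$. At that moment $l$ is still excited in both colors. The factor $m_l$ in $H_k$ then annihilates the state, whichever color that move has.

For $\gamma=\emptyset$ the product of matrix elements is $1$ if the sequence is a history and $0$ otherwise. In a history the moves of color 2 turn $\beta$ into the empty set, so $p_2$ has the parity of $|\beta|$. This proves (P1). \qed

\subsection{Proof of (P2)}

We work on $\mathbb T_M$ with any $M\ge L$, keeping the definition of narrow in terms of $L$. Projecting a lift returns the original sequence, so lifting is injective. A lift is connected by construction. At each step, its configurations project one to one onto those of the original history. An excited neighbor that blocked a lifted move would thus project to an excited neighbor blocking the original move. Hence the lift of a history is a history.

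Call a box in $\Z^d$ narrow if its coordinate differences are smaller than $L-\lambda$. On such a box $\pi$ is injective, and two sites are neighbors exactly when their projections are. Otherwise some coordinate difference would be at least $M-\lambda$. Projecting a narrow connected sequence therefore preserves connectedness, parents and the allowedness of moves. By induction on the order of first visits, the lift of the projection is the original sequence. Taking $M=L$ proves (P2). \qed

We record one more consequence. The value of $\langle\ad_{k_p}\cdots\ad_{k_1}(A)\rangle$ depends only on the neighbor relations among $X$ and the visited sites, because all other atoms stay in the ground state. Hence the connected sequences with a narrow lift correspond one to one, and with equal values, on all lattices $\mathbb T_M$ with $M\ge L$.

\section{The error bound in a strip}\label{A:strip}

We prove (P3) by summing together all terms that share a small causal tree. This method is due to Chen and Lucas \cite{CL}, and was applied to periodic systems in Ref.~\cite{WFH}.

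Fix $M\ge L$. Let $z(u)$, $0\le u\le U$, be the path of unit speed that goes vertically from $0$ to $i\,\mathrm{Im}\,t$ and then horizontally to $t$. On $\mathbb T_M$ we have the absolutely convergent expansion
\begin{equation}\label{E:dyson}
e^{itH}Ae^{-itH}=\sum_{p\ge0}\sum_{k_1,\dots,k_p}\int_{0<u_1<\dots<u_p<U}\ad_{k_p}\cdots\ad_{k_1}(A)\prod_{a=1}^piz'(u_a)\,du_a .
\end{equation}
We regard each term as a set of \emph{points} $(k_a,u_a)$. Terms that are not connected vanish. By Appendix~\ref{A:sign}, the terms with a narrow lift have a total expectation value that is independent of $M$. We bound the sum of the other connected terms, which we call \emph{wide}.

\subsection{The skeleton of a wide term}

Let $y$ be the first lifted site whose visit makes the lift cease to be narrow. Let $B$ be the smallest box containing $X$ and the lifted sites visited before $y$. This box is narrow. For each of its $2d$ faces that contains no site of $X$, mark the first site visited on that face. Mark $y$ as well. From each marked site follow the chain of parents until it reaches $X$. The \emph{skeleton} is the union of these chains, of which there are at most $2d+1$. Each skeleton site $k$ is taken with the time $u_k$ of its first visit.

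The \emph{type} of a skeleton is the list of its sites in time order, with two labels for each site. The first label is the set of chains that contain it. The second is its position if it lies in $X$, and its displacement from its parent otherwise. The parent is the latest earlier site on the same chain, so the type determines all positions. It also determines $y$, which is the last site, and $B$, which is the smallest box containing $X$ and the other skeleton sites. There are at most $[2^{2d+1}(|X|+q)]^N$ types with $N$ sites.

Add the skeleton sites to $X$ in time order. At least one of them is already in $X$, and each of the others widens the set by at most $\lambda$ in any coordinate. The final width in some coordinate is at least $L-\lambda$. Therefore $w+(N-1)\lambda\ge L-\lambda$, that is,
\begin{equation}\label{E:size}
N\ge(L-w)/\lambda .
\end{equation}

Fix a type that occurs, and fix increasing times for its sites. A connected term has this skeleton if and only if it contains the points $(\pi(k),u_k)$ and has no point
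\begin{enumerate}
\item[(a)] at the projection of a skeleton site $k$ before $u_k$;
\item[(b)] at a neighbor of $\pi(k)$, for a skeleton site $k\notin X$, before the time of the parent of $k$;
\item[(c)] outside $\pi(B)$ before $u_y$;
\item[(d)] on the projection of a face that has a marked site, before the time of that marked site.
\end{enumerate}
These conditions are necessary by the definitions. Conversely, (c) implies that the part of the term before $u_y$ lifts into $B$. By (a) the prescribed points are first visits, and by (b) they have the prescribed parents, and hence the prescribed lifts. The box before $u_y$ is then exactly $B$, and the visit to $y$ makes the term wide. By (d) the marked sites are the prescribed ones.

\subsection{Summation at fixed skeleton}

We now sum over the remaining, \emph{free} points, subject to (a)--(d). We may include the terms that are not connected, since they vanish. Each of the $N$ skeleton points contributes a commutator, which multiplies the norm by at most $2$.

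Between consecutive skeleton times, (a)--(d) only confine the free points to a fixed set of sites $V$. On the horizontal part of the path their sum is therefore the real-time evolution generated by $\sum_{k\in V}H_k$, which preserves the norm.

On the vertical part we estimate term by term. In a nonzero term, the $a$-th free point lies in $X$, or at or next to one of at most $N+a-1$ earlier points. This leaves at most $(q+1)(|X|+N+a-1)$ sites. These free points thus contribute a factor of at most
\begin{equation*}
\sum_{p\ge0}\frac{[2(q+1)\tau_0]^p}{p!}\prod_{a=1}^p(|X|+N+a-1)=\Big(1-\frac12\Big)^{-|X|-N}.
\end{equation*}
Since $\|A\|=1$, the sum at fixed skeleton has norm at most $2^{|X|}4^N$.

The skeleton times range over a set of volume $U^N/N!$. Summing over the types and using Eq.~\eqref{E:size}, the wide part of Eq.~\eqref{E:dyson} has norm at most
\begin{equation*}
2^{|X|}\sum_{N\ge(L-w)/\lambda}\frac{(vU)^N}{N!}
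\end{equation*}
for every $M\ge L$. Hence $|\rho_A^{(M)}-\rho_A^{(L)}|$ is at most twice this quantity. The sequence is locally uniformly Cauchy in the strip, and letting $M\to\infty$ gives Eq.~\eqref{E:strip}. \qed

\section{Bound for $W_N$ on the ring}\label{A:ring}

Let $\tau=|t|$. The weight $\tau^p/p!$ of a history is the volume of the ways to place its moves, in order, in an interval of length $\tau$. We label each move by the time $u$ that \emph{remains} after it. By connectedness, the labels of the first moves at the sites decrease with the distance from the origin on either side.

Suppose that a site is first flipped at $u$ in color $\sigma$. Afterwards it is flipped an odd number of times in color $\sigma$ and an even number of times in the other color. Without the blockade, these later moves have total weight $\sinh u\cosh u$.

To obtain an upper bound we keep only one blockade condition for each visited site other than the origin and the two ends. Suppose that the next site outward is first flipped at $u'<u$ in the same color $\sigma$. Then the present site must be unexcited in color $\sigma$ at $u'$, and the weight of its later moves is reduced to $\sinh(u-u')\cosh u'\cosh u$. Summing over the color of the next site gives
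\begin{equation*}
K(u,u')=\cosh u\,[\sinh u+\sinh(u-u')\cosh u'] .
\end{equation*}
Put $y=\tfrac12\sinh^2u$ and $y'=\tfrac12\sinh^2u'$, so that $dy=\sinh u\cosh u\,du$. We have $\sinh u\cosh u'\le\sinh(u+u')$ and $\sinh(u-u')\sinh(u+u')=2(y-y')$. Hence
\begin{equation*}
K(u,u')\le\sinh u\cosh u\,(2-y'/y).
\end{equation*}

Consider the $a\ge1$ visited sites on one side of the origin, the innermost being first flipped at $u$ in a given color. Their weight is at most $\psi_a(y)\sinh u\cosh u$, where
\begin{equation*}
\psi_1=1,\qquad\psi_{a+1}(y)=\int_0^y\Big(2-\frac{y'}{y}\Big)\psi_a(y')\,dy' .
\end{equation*}
By induction, $\psi_a(y)=(a+1)y^{a-1}/[2(a-1)!]$. If the origin is first flipped at $y$, this side has total weight at most $2\int_0^y\psi_a=(a+1)y^a/a!$. The last expression is also valid for $a=0$.

Summing over the color and time of the first move at the origin, the histories with $N$ sites have total weight at most
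\begin{equation*}
2\int_0^{x/2}\sum_{a+a'=N-1}\frac{(a+1)(a'+1)}{a!\,a'!}\,y^{N-1}\,dy\le\frac{(N+1)^2}{4}\,\frac{x^N}{N!}.
\end{equation*}
Here we used $(a+1)(a'+1)\le(N+1)^2/4$. This is the bound~\eqref{E:WN}. \qed

\section{Asymptotics of $c_j$ in one dimension}\label{A:coef}

Let $h_\ell$ be the Hamiltonian of the open chain of $\ell$ sites on its admissible states. Its entries are $0$ or $1$, so $\|h_\ell\|=E_\ell$, which is nondecreasing in $\ell$ and at most $\ell$.

The matrix $h_{\ell+\ell'}$ is a principal submatrix of $h_\ell\otimes1+1\otimes h_{\ell'}$. The latter is in turn a principal submatrix of $h_{\ell+\lambda+\ell'}$. Thus $E_{\ell+\ell'}\le E_\ell+E_{\ell'}\le E_{\ell+\lambda+\ell'}$. By Fekete's lemma the limit $e_\lambda$ exists, and
\begin{equation}\label{E:El}
e_\lambda\ell\le E_\ell\le e_\lambda(\ell+\lambda).
\end{equation}
A chain of $\lambda+1$ sites holds at most one excitation, so $E_{\lambda+1}=\sqrt{\lambda+1}$. This gives the inequalities in Eq.~\eqref{E:coef}.

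Put $p=2j$. The maximum of $(p-g)\ln g$ over real $g>0$ is attained where $g(1+\ln g)=p$. Therefore
\begin{equation}\label{E:kappa}
\max_{g>0}g^{p-g}=\Big[(1+o(1))\frac{p}{e\ln p}\Big]^p ,
\end{equation}
and the choice $g=\lfloor p/\ln p\rfloor$ gives the same asymptotic value. By Stirling's formula and Eq.~\eqref{E:cj}, it suffices to show that $N_p^{1/p}=(2\lambda e_\lambda+o(1))\,p/(e\ln p)$.

\subsection{Upper bound}

Call a move \emph{extending} if it lies outside the smallest interval containing the earlier sites. The first move counts as extending. With $g$ extending moves, the final interval has at most $\lambda g$ sites.

Fix the colors of all moves, the places of the extending moves in the sequence, and their sites. This can be done in at most $2^p\binom pg(2\lambda)^g$ ways. Allow the other moves to lie anywhere in the final interval. Their number is then a product of two vacuum matrix elements. Together these contain $p-g$ factors of norm at most $E_{\lambda g}$ and $g$ factors of norm one. Hence
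\begin{equation*}
N_p\le2^p\sum_{g=1}^p\binom pg(2\lambda)^g\,[\lambda e_\lambda(g+1)]^{p-g}.
\end{equation*}

Fix a small $\eta>0$. The terms with $g>\eta p$ sum to at most $C^pp^{(1-\eta)p}$, which is negligible on the scale of Eq.~\eqref{E:kappa}. For $g\le\eta p$ we have $\binom pg(2\lambda)^g(\lambda e_\lambda)^{-g}\le e^{\phi(\eta)p}$, where $\phi(\eta)\to0$ as $\eta\to0$. We bound $(g+1)^{p-g}$ by Eq.~\eqref{E:kappa} with $p+1$ in place of $p$. Letting $p\to\infty$ and then $\eta\to0$ gives the upper bound.

\subsection{Lower bound}

As in Ref.~\cite{Cao}, we first grow a region and then spend the remaining moves inside it. Let $g=\lfloor p/\ln p\rfloor$. Excite the sites $0,\lambda,\dots,(g-1)\lambda$ in this order with alternating colors, and then de-excite them in any of the $g!$ orders.

Each of the $\ell=(g-1)\lambda+1$ sites in $[0,(g-1)\lambda]$ is now a visited site or a neighbor of one. Any allowed moves in this interval therefore keep the sequence connected. Let $\psi$ be a normalized eigenvector of $h_\ell$ with eigenvalue $E_\ell$ and nonnegative components. Since $p-2g$ is even,
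\begin{equation*}
N_p\ge g!\,\langle\mathbf 0,\mathbf 0|(h_\ell\otimes1+1\otimes h_\ell)^{p-2g}|\mathbf 0,\mathbf 0\rangle\ge g!\,(2E_\ell)^{p-2g}\,\psi(\emptyset)^4 .
\end{equation*}

An admissible set $S$ can be emptied in $|S|!$ orders. Thus $E_\ell^{|S|}\psi(\emptyset)=(h_\ell^{|S|}\psi)(\emptyset)\ge|S|!\,\psi(S)$, and so $\psi(S)\le e^{E_\ell}\psi(\emptyset)$. Normalization then gives $\psi(\emptyset)^2\ge2^{-\ell}e^{-2E_\ell}=e^{-O(g)}$. With Eq.~\eqref{E:El} and $g=o(p)$ we find
\begin{equation*}
\ln N_p\ge(p-g)\ln g+p\ln(2\lambda e_\lambda)-o(p).
\end{equation*}
By the remark after Eq.~\eqref{E:kappa}, this matches the upper bound and proves (R4). \qed

\begin{thebibliography}{99}
\bibitem{Bernien} H. Bernien \emph{et al.}, Nature \textbf{551}, 579 (2017).
\bibitem{Lesanovsky} I. Lesanovsky, Phys. Rev. Lett. \textbf{106}, 025301 (2011).
\bibitem{Turner} C. J. Turner, A. A. Michailidis, D. A. Abanin, M. Serbyn, and Z. Papi\'c, Phys. Rev. B \textbf{98}, 155134 (2018).
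\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{NOS} B. Nachtergaele, Y. Ogata, and R. Sims, J. Stat. Phys. \textbf{124}, 1 (2006).
\bibitem{OGLV} B. Olmos, R. Gonz\'alez-F\'erez, I. Lesanovsky, and L. Vel\'azquez, \emph{Universal time-evolution of a Rydberg lattice gas with perfect blockade}, arXiv:1203.0385.
\bibitem{WFH} Z. Wang, M. Foss-Feig, and K. R. A. Hazzard, \emph{Bounding the finite-size error of quantum many-body dynamics simulations}, arXiv:2009.12032.
\bibitem{CL} C.-F. Chen and A. Lucas, \emph{Operator growth bounds from graph theory}, Commun. Math. Phys. \textbf{385}, 1273 (2021).
\bibitem{Bouch} G. Bouch, \emph{Complex-time singularity and locality estimates for quantum lattice systems}, J. Math. Phys. \textbf{56}, 123303 (2015), arXiv:1011.1875.
\bibitem{Cao} X. Cao, \emph{A statistical mechanism for operator growth}, J. Phys. A \textbf{54}, 144001 (2021).
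\bibitem{Sirker} J. Sirker, \emph{Length-resolved operator growth and path-entropy obstructions to many-body localization}, arXiv:2606.07774.
\bibitem{Araki} H. Araki, Commun. Math. Phys. \textbf{14}, 120 (1969).
\bibitem{Groeneveld} J. Groeneveld, Phys. Lett. \textbf{3}, 50 (1962).
\bibitem{Ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, 1995), Chap. 4.
\bibitem{Tasaki} H. Tasaki, \emph{Trees that can be grown in ``too many'' ways: Bouch's construction and a bound for every size}, arXiv:2412.16912.
\bibitem{WA} D. S. Wild and \'A. M. Alhambra, \emph{Classical simulation of short-time quantum dynamics}, arXiv:2210.11490.
\end{thebibliography}

\end{document}
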